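\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}
\title{High-momentum tail of the trapped Tonks gas to all orders, with a sharp error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the expansion in powers of $p^{-2}$ of the ground-state momentum distribution of $N$ impenetrable bosons in a one-dimensional harmonic trap, and prove that it diverges for every $N\ge2$. Truncation after about $p^2/N$ terms leaves an error of at most $A_\epsilon\sqrt N\exp[-(1-\epsilon)p^2/N]$ in oscillator units, for all $N$ and all momenta above a fixed multiple of the Fermi momentum. This exponent cannot be improved. For odd $N$ it is attained by an $N$-body Gaussian term, which we evaluate and which is absent from every order of the series.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Atoms in tight waveguides can be brought into the regime of impenetrable bosons \cite{paredes,kinoshita}, and the high-momentum tail of a one-dimensional (1D) Bose gas has become accessible to experiment \cite{huang}. Measurements are made at finite momentum and finite particle number $N$. One therefore needs to know where an asymptotic law for the tail sets in and how accurate it can be made. The harmonically trapped Tonks gas is a natural system on which to settle these questions, since its ground state is the modulus of a free-fermion wave function \cite{girardeau,gwt}.

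From the cusps of this wave function Minguzzi, Vignolo and Tosi \cite{mvt} deduced that the momentum distribution $n(p)$ falls off as $p^{-4}$ at fixed $N$. The law was extended to finite coupling by Olshanii and Dunjko \cite{od}, who conjectured that in the strongly interacting trapped gas it applies for $p\gg\sqrt N$ in oscillator units. Its coefficient is Tan's contact \cite{tan,bz}, which has since been evaluated for general traps and at finite temperature \cite{vm,review,santana}. Higher orders are available for the homogeneous gas from its short-distance expansion \cite{lenard,vt,jmms}, and Forrester {\it et al.} \cite{ffgw} have given them through $p^{-10}$ for a finite ring. In the trap, Bencheikh {\it et al.} \cite{bna} have found $n(p)$ analytically for $N=2$. We know of no earlier result for the trapped gas at arbitrary $N$ on the late terms of the expansion or on its remainder.

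We show in this paper that $n(p)$ has an asymptotic series with partial sums
\begin{equation}
S_J(p)=\sum_{m=2}^{J}c_m\,p^{-2m},
\end{equation}
and we determine the coefficients and their factorial growth. Our main result is that there are an absolute constant $\kappa_0$ and, for each $\epsilon>0$, a constant $A_\epsilon$ such that
\begin{equation}
|n(p)-S_J(p)|\le A_\epsilon\sqrt N\,e^{-(1-\epsilon)p^2/N}
\label{main}
\end{equation}
for all $N\ge2$ and $p\ge\kappa_0\sqrt N$, where $J$ is the integer nearest to $p^2/N$. We also show that the coefficient of $p^2/N$ in the exponent cannot be raised above unity. The proof continues the density matrix to complex separations, where it is bounded by the partition function of a Coulomb gas.

\section{Asymptotic series for the momentum distribution}

We use oscillator units and normalize $n(p)$ to $N$. The ground state is \cite{gwt}
\[
\psi=Z_N^{-1/2}\,|\Delta(x_1,\dots,x_N)|\,e^{-\sum_jx_j^2/2},\qquad
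Z_N=\pi^{N/2}2^{-N(N-1)/2}\prod_{j=1}^Nj!\,,
\]
where $\Delta$ is the Vandermonde product. For $x\ge y$ the one-body density matrix is
\begin{equation}
\rho(x,y)=\frac N{Z_N}e^{-(x^2+y^2)/2}\int_{{\cal C}^{N-1}}\Delta(x,u)\Delta(y,u)\prod_{j=1}^{N-1}e^{-u_j^2}du_j ,
\label{rho}
\end{equation}
where $\int_{\cal C}=\int_{-\infty}^{\infty}-2\int_y^x$. We take Eq.~(\ref{rho}) as the definition of $\rho$ for all complex $x$ and $y$. The function
\[
G(r)=\int_{-\infty}^\infty dR\,\rho(R+r/2,R-r/2)=\sum_{j\ge0}g_jr^j
\]
is then entire, with real $g_j$, and
\begin{equation}
n(p)=\frac1\pi\,{\rm Re}\int_0^\infty G(r)e^{ipr}dr .
\label{np}
\end{equation}
As shown below, $G$ has Gaussian decay in every horizontal strip. Repeated integration by parts thus gives the asymptotic series, with
\begin{equation}
c_m=(-1)^m(2m-1)!\,g_{2m-1}/\pi .
\label{cm}
\end{equation}

We begin with two particles, for which
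\[
G(r)=2\Big(1-\frac{r^2}4\Big)e^{-r^2/4}+2\sqrt{\frac2\pi}\,r^3\int_{-1/2}^{1/2}dv\,\Big(\frac14-v^2\Big)e^{-r^2(1/4+v^2/2)} .
\]
Only the second term contains odd powers of $r$, and it yields
\begin{equation}
c_m=\Big(\frac2\pi\Big)^{3/2}\frac{(2m-1)!}{(m-2)!}\int_{-1/2}^{1/2}dv\,\Big(\frac14-v^2\Big)\Big(\frac14+\frac{v^2}2\Big)^{m-2}.
\label{two}
\end{equation}
Hence $c_2=(2/\pi)^{3/2}$, which is the known contact \cite{bna}, and $c_3=\frac{11}2c_2$.

For arbitrary $N$ we follow Lenard \cite{lenard} and write $G=\sum_{M=1}^NG_M$, where the cluster term $G_M$ has $M-1$ of the variables in Eq.~(\ref{rho}) on the segment from $y$ to $x$. We set $u_j=R+rv_j$ for these variables, define $\bar v=\sum_jv_j/M$, and shift $R$ to $R-r\bar v$. The result is
\begin{equation}
G_M(r)=r^{M^2-1}\!\!\int_{[-1/2,1/2]^{M-1}}\!\!dv\,\Delta(v)^2\prod_j\Big(\frac14-v_j^2\Big)\,Q_M(r,v)\,e^{-r^2q_M(v)},
\label{cluster}
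\end{equation}
with $q_M=\frac14+\sum_jv_j^2-M\bar v^2$ and
\begin{align}
Q_M={}&\frac{2^{M-1}N}{Z_N}\binom{N-1}{M-1}\int dR\,e^{-MR^2}\int_{\mathbb R^{N-M}}dw\,\Delta(w)^2\prod_le^{-w_l^2}\nonumber\\
&\times\prod_l\Big\{\Big[(w_l-R+r\bar v)^2-\frac{r^2}4\Big]\prod_j(w_l-R+r\bar v-rv_j)^2\Big\}.
\label{Q}
\end{align}
The function $Q_M$ is a polynomial. It is even in $r$, as is seen by reversing the signs of $R$ and $w$. Equations (\ref{cm}), (\ref{cluster}) and (\ref{Q}) express every $c_m$ through Gaussian moments and integrals of polynomials. They show that clusters with odd $M$ never contribute to the series, while a cluster with even $M$ can first contribute at order $p^{-M^2}$.

The form $q_M\ge\frac14$ is strictly convex. Its maximum on the cube is reached at the vertices where the $v_j$ are divided as evenly as possible between $\pm\frac12$. This maximum is $\lambda_M/4$, with
\[
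\lambda_M=M\quad(M\ {\rm odd}),\qquad \lambda_M=M-1/M\quad(M\ {\rm even}).
\]
The $\lambda_M$ increase with $M$, and for fixed $N$
\begin{equation}
|G_M(s+iT)|\le P(|s|+|T|)\,e^{-s^2/4+\lambda_MT^2/4},
\label{fixedN}
\end{equation}
where $P$ is a polynomial depending on $N$.

The tail is thus a pair effect through order $p^{-14}$, and these orders can be written more simply. Let $K(x,y)=\sum_{j<N}\phi_j(x)\phi_j(y)$, with $\phi_j$ the oscillator orbitals. The $M=2$ term of $\rho$ is $2\int_y^xdz\,[K(x,z)K(z,y)-K(x,y)K(z,z)]$. The diagonal matrix elements of the oscillator displacement operator give
\[
K\Big(R+\frac r2,R-\frac r2\Big)=\int\frac{db}{2\pi}\,e^{ibR}f(b^2+r^2),\qquad f(w)=e^{-w/4}L^{(1)}_{N-1}(w/2),
\]
where $L^{(1)}_{N-1}$ is a Laguerre polynomial. Parseval's identity then yields
\begin{align}
G_2(r)=\frac1\pi\int db\int_{-r/2}^{r/2}du\,\Big[&\cos\frac{br}2\,f\big(b^2+(\tfrac r2-u)^2\big)f\big(b^2+(\tfrac r2+u)^2\big)\nonumber\\
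&-\cos(bu)\,f(b^2+r^2)f(b^2)\Big],
\end{align}
which generates $c_2,\dots,c_7$. In particular, with $f$ and its derivatives evaluated at $w=b^2$,
\begin{align}
c_2&=-\frac1{\pi^2}\int db\,\big(2ff'+\tfrac12b^2f^2\big),\nonumber\\
c_3&=\frac1{\pi^2}\int db\,\big(36ff''-4f'^2+5b^2ff'-\tfrac14b^4f^2\big).
\end{align}
Both expressions vanish for $N=1$ and agree with Eq.~(\ref{two}) for $N=2$.

We next let $m\to\infty$ at fixed $N$. For even $M$, a term $r^{2d}Q^{(d)}(v)$ of $Q_M$ contributes to $c_m$ the amount
\[
(-1)^d\frac{(2m-1)!}{\pi\,j!}\int dv\,\Delta(v)^2\prod_i\Big(\frac14-v_i^2\Big)Q^{(d)}q_M^{\,j},\qquad j=m-d-M^2/2 .
\]
At a maximum of $q_M$ there are $M/2$ variables at one end of the interval and $M/2-1$ at the other, and the derivatives $2(v_i-\bar v)$ of $q_M$ do not vanish. In Laplace's method a group of $l$ variables at one end supplies a factor $j^{-l(l+1)}$. The integral is therefore of order $j^{-M^2/2}(\lambda_M/4)^j$, and the contribution is of order $\Gamma(m+d-\frac12)\lambda_M^m$.

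The largest even $M$ and the largest $d$ dominate. For even $N$ we have $M=N$, and $Q_N$ is a positive constant. For odd $N$ we have $M=N-1$ and $d=M$. In this case $Q^{(M)}$ is a positive multiple of $(\bar v^2-\frac14)\prod_i(\bar v-v_i)^2$, which is negative at all maxima because $|\bar v|=1/(2M)$ there. We have thus found that, with constants ${\cal A}_N>0$,
\begin{equation}
c_m\sim\begin{cases}
\phantom{-}{\cal A}_N\,\Gamma(m-\frac12)\,\lambda_N^m & (N\ {\rm even}),\\[2pt]
-{\cal A}_N\,\Gamma(m+N-\frac32)\,\lambda_{N-1}^m & (N\ {\rm odd}).
\end{cases}
\label{late}
\end{equation}
The series diverges for every $p$ and every $N\ge2$.

\section{Bounds on the density matrix at complex separation}

In this section we derive bounds that are uniform in $N$. We set $k=\sqrt{2N}$, which is both the Fermi momentum and the radius of the cloud, and fix $0<\epsilon<1$. The symbol $C$ denotes absolute constants and $A$ denotes constants depending only on $\epsilon$. Both may change from line to line. We write $t_\pm=\max(\pm t,0)$ and
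\[
x=X+iL,\quad y=Y-iL,\quad s=X-Y,\quad \gamma(t)=e^{-(|t|-2k)_+^2/2},
\]
with $X,Y$ real and $L\ge0$.

The paths that make up ${\cal C}$ may be deformed freely. For a given choice let $d\mu$ be $|e^{-u^2}du|$ times the modulus of the multiplicity of the path. The Cauchy--Schwarz inequality gives
\begin{equation}
|\rho(x,y)|^2\le\rho_\mu(x)\rho_\mu(y),\qquad
\rho_\mu(x)=\frac N{Z_N}|e^{-x^2}|\int|\Delta(x,u)|^2\prod_jd\mu(u_j).
\label{CS}
\end{equation}
In Sections 3.2 and 3.3 we join $y$ to $x$ through $Y$ and $X$. The measure $\mu$ then has multiplicity 2 on the two vertical segments and 1 on the real axis, except that it has multiplicity 3 on $[X,Y]$ when $s<0$.

\subsection{Orbitals in the complex plane}

We use standard tools of logarithmic potential theory \cite{st,deift}. Let $d\sigma=\pi^{-1}\sqrt{k^2-t^2}\,dt$ be the semicircle distribution of mass $N$, and let $h(z)=\int\ln|z-t|\,d\sigma(t)$. The Cauchy transform of $\sigma$ is $z-\sqrt{z^2-k^2}$. Hence $|\nabla h(z)|\le\min(k,k^2/|z|)$, and on the real axis
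\begin{equation}
2h(t)-t^2=2h(0)-2\Omega(t),\qquad \Omega(t)=\int_0^{|t|}\sqrt{(t'^2-k^2)_+}\,dt' .
\label{Omega}
\end{equation}
The function $\Omega$ is convex and $\Omega(t)\ge\frac12(|t|-k)_+^2$.

The function $E(z)=\exp[\int\ln(z-t)d\sigma(t)-h(0)-z^2/2]$ is analytic and nonzero off $[-k,k]$. It obeys $|E(t)|=e^{-\Omega(t)}$ and $E'/E=-\sqrt{z^2-k^2}$. Since $|{\rm Im}\sqrt{z^2-k^2}|\le\sqrt{k^2+\tau^2}$ for $z=t+i\tau$, we get
\begin{equation}
|E(t+i\tau)|\le\exp\big[|\tau|\sqrt{k^2+\tau^2}-\Omega(t)\big].
\label{E}
\end{equation}

Let $\varphi$ be a normalized linear combination of $\phi_0,\dots,\phi_{N-1}$. The ratio $\varphi/E$ vanishes at infinity, so it is the Cauchy integral of its jump across $[-k,k]$. The modulus of this jump is at most $2|\varphi|$. Thus $\varphi/E$ has norm at most 2 in the Hardy space of either half-plane.

This has two consequences. First, the upper Hardy space has reproducing kernel $i/[2\pi(z-\bar z')]$. For points $z_j=X+i\tau_j$ with $\tau_j>0$ we therefore have, in the sense of Hermitian matrices,
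\begin{equation}
\big[K(z_i,\bar z_j)\big]\le\frac2\pi\Big[\frac{E(z_i)\overline{E(z_j)}}{\tau_i+\tau_j}\Big].
\label{hardy}
\end{equation}
Second, $|\varphi(z)|^2$ is at most its average over a disc of radius $1/k$. Taking the supremum over $\varphi$ we find
\begin{equation}
K(z,\bar z)\le Ck\,\gamma(t)^2\exp\big[2|\tau|\sqrt{k^2+\tau^2}\big]\qquad(z=t+i\tau,\ |\tau|\le4k).
\label{K}
\end{equation}

\subsection{Small imaginary separation}

Let $L\le\delta k$, where $0<\delta<1$ is fixed by $(1+\delta^2)^2=1+\epsilon/2$. Let $\phi$ be the column of the $N$ orbitals, and let $W=\int\phi\phi^\dagger|du|$, taken over the vertical segments and, if $s<0$, over $[X,Y]$. Writing $\Delta$ as a Slater determinant gives
\begin{equation}
\rho_\mu(x)=\det(1+2W)\,\phi(x)^\dagger(1+2W)^{-1}\phi(x)\le\det(1+2W)\,K(x,\bar x).
\label{gram}
\end{equation}
For positive matrices $\det(1+W_1+W_2)\le\det(1+W_1)\det(1+W_2)$, so the pieces of the path can be treated separately. By $\det(1+2W_1)\le e^{2{\rm tr}W_1}$ and Eq.~(\ref{K}), the real segment and the parts with $|\tau|\le1/k$ contribute a factor of at most $Ce^{Cks_-}$.

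There remain two pieces with $1/k\le|\tau|\le L$, if $L>1/k$. We expand the determinant $D$ of either piece in a Fredholm series and use Eqs.~(\ref{E}) and (\ref{hardy}) with Cauchy's determinant formula. With $k'=k\sqrt{1+\delta^2}$ this gives
\[
D\le\sum_{l\ge0}\frac1{l!}\int_{[1/k,L]^l}\prod_{i=1}^l\frac{2\,d\tau_i}{\pi\tau_i}\,
\exp\Big[2k'\sum_i\tau_i-\sum_{i\ne j}\ln\frac{\tau_i+\tau_j}{|\tau_i-\tau_j|}\Big].
\]
The logarithm is at least $V(\tau_i,\tau_j)$, where
\[
V(\tau,\tau')=\frac12\ln\frac{(\tau+\tau')^2+k^{-2}}{(\tau-\tau')^2+k^{-2}}
=2\int_0^\infty\frac{d\omega}\omega\,e^{-\omega/k}\sin\omega\tau\,\sin\omega\tau' .
\]
The diagonal terms obey $e^{V(\tau,\tau)}\le3k\tau$. Setting $L'=L\sqrt{1+\delta^2}$ and using the Laplace transform of $J_1(\omega L')/\omega$, with $J_1$ the Bessel function, we also have for $0<\tau\le L$
\[
L'\!\int_0^\infty\!\frac{d\omega}\omega\,e^{-\omega/k}J_1(\omega L')\sin\omega\tau
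=\tau+{\rm Im}\sqrt{L'^2+(k^{-1}-i\tau)^2}\ge\tau-\frac1{\delta k}.
\]
The inequality holds because the real part of the square root is at least $\delta L$. With $\Sigma(\omega)=\sum_i\sin\omega\tau_i$ it follows that
\begin{align*}
2k'\sum_i\tau_i-\sum_{i,j}V(\tau_i,\tau_j)&\le\frac{3l}\delta+\int_0^\infty\frac{d\omega}\omega\,e^{-\omega/k}\big[2k'L'J_1(\omega L')\Sigma-2\Sigma^2\big]\\
&\le\frac{3l}\delta+\frac{k'^2L'^2}4 ,
\end{align*}
where we have completed the square and used $\int_0^\infty J_1(\omega)^2d\omega/\omega=\frac12$. Summation over $l$ gives $D\le\exp[k'^2L'^2/4+AkL]$.

We combine the two pieces with Eqs.~(\ref{CS}), (\ref{K}) and (\ref{gram}), and use $AkL\le\epsilon NL^2/2+A^2/\epsilon$. The result is
\begin{equation}
|\rho(x,y)|\le Ak\,\gamma(X)\gamma(Y)\exp\big[(1+\epsilon)NL^2+Cks_-\big].
\label{B1}
\end{equation}

\subsection{Large imaginary separation}

We now prove Eq.~(\ref{B1}) for $L>\delta k$. We construct a trial charge distribution, first for $X=Y=0$ and then for general $X$ and $Y$. The notation is $I(\nu)=\iint\ln|z-z'|\,d\nu\,d\nu$.

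Let $\mu_0$ be the image of $\sigma$ under $t\mapsto\pm\sqrt{t^2-L^2}$, with each sign given weight one half. It is supported on the cross $\mathbb R\cup[-iL,iL]$. Its potential is $h_0(z)=h(\sqrt{z^2+L^2})$, so that $I(\mu_0)=I(\sigma)$. On the cross Eq.~(\ref{Omega}) gives
\begin{equation}
2h_0(z)-{\rm Re}\,z^2=2h(0)+L^2-2\Omega\big(\sqrt{z^2+L^2}\big).
\label{cross}
\end{equation}

Let $\mu_\pm$ be the parts of $\mu_0$ in the two open half-planes. A hat denotes balayage, that is, sweeping onto the real axis with the Poisson kernel. The potential $H$ of $\hat\mu_0$ is the Poisson extension of the real-axis values of $h_0$. The potential of the neutral distribution $\mu_+-\hat\mu_+$ equals $h_0-H$ in the upper half-plane and vanishes elsewhere, and similarly for $\mu_--\hat\mu_-$.

We form $\mu_1$ by adding to $\hat\mu_0$ these two neutral distributions, translated by $X$ and $Y$ respectively. The mutual energies of the three parts vanish. Hence $I(\mu_1)$ is independent of $X$ and $Y$ and equals $I(\sigma)$. The potential of $\mu_1$ in the upper half-plane is
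\[
h_1(z)=H(z)+(h_0-H)(z-X),
\]
and the same expression holds with $Y$ in the lower half-plane.

We claim that on the support of $\mu$
\begin{equation}
2h_1(z)-{\rm Re}\,z^2\le2h(0)+L^2-(|{\rm Re}\,z|-2k)_+^2 .
\label{obst}
\end{equation}
On the real axis this follows from Eq.~(\ref{cross}). At $z=X+i\tau$ the left-hand side is
\[
\big[2h_0(i\tau)+\tau^2\big]+\big[2H(X+i\tau)-2H(i\tau)-X^2\big].
\]
The first bracket is at most $2h(0)+L^2$. By Eq.~(\ref{cross}), $t^2-2h_0(t)$ is convex on the real axis, so that $h_0(t+X)+h_0(t-X)-2h_0(t)\le X^2$. Averaging over $t$ with the Poisson kernel and using the evenness of $h_0$ shows that the second bracket is not positive. It is also at most $2k|X|-X^2$, since $|h_0'(t)|\le k$. The lower segment is treated in the same way, and Eq.~(\ref{obst}) follows.

The bound on $\nabla h$ gives $|\nabla h_0(z)|\le Ck(k+L)^{1/2}|z\mp iL|^{-1/2}$, where the nearer of the points $\pm iL$ is taken. Thus $h_0$ is H\"older continuous of order $\frac12$ with constant $Ck(k+L)^{1/2}$. The same is true of its Poisson extension $H$, and hence of $h_1$.

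Given $N$ points $z_j$ on the support of $\mu$, we spread each of them uniformly over a circle of radius $d=k^{-2}(k+L)^{-1}$ and call the resulting measure $\nu$. Subharmonicity of the logarithm gives $\ln|\Delta(z)|^2\le I(\nu)-N\ln d$. Since $\nu-\mu_1$ is neutral, $I(\nu-\mu_1)\le0$, and therefore
\[
I(\nu)\le2\int h_1d\nu-I(\mu_1)\le2\sum_jh_1(z_j)+CN-I(\sigma).
\]
The semicircle integrals and Stirling's formula give
\[
2Nh(0)-I(\sigma)=\frac{N^2}2\ln\frac N2-\frac34N^2=\ln Z_N+O(N\ln N).
\]
With Eq.~(\ref{obst}) we obtain
\[
Z_N^{-1}|\Delta(z)|^2\prod_j|e^{-z_j^2}|\le e^{NL^2+CN\ln(k+L)}\prod_j\gamma({\rm Re}\,z_j)^2 .
\]
We fix one point at $x$ or $y$ and integrate over the others, each of which supplies a factor of at most $C(k+L)$. For $L>\delta k$ we have $CN\ln(k+L)\le\epsilon NL^2+A$. Equation (\ref{B1}) thus holds for all $L\ge0$.

Since $G(\bar r)=\overline{G(r)}$ and $\int\gamma\le Ck$, integration over $R$ gives, after a redefinition of $\epsilon$,
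\begin{equation}
|G(r)|\le AN\,e^{(1+\epsilon)N|r|^2/4}\qquad\mbox{for all complex }r.
\label{disc}
\end{equation}

\subsection{Large real separation}

The bound (\ref{B1}) does not decay with $s$ inside the cloud, and used alone it would lose a factor $N$ in Eq.~(\ref{main}). We recover this factor by a complex shift with a logarithmic profile, an idea due to McBryan and Spencer \cite{ms} in the context of spin systems.

Choose $a>0$ and a length $\ell$ with $1/k\le\ell\le s_*=\min(s,k)$. Define
\[
\Lambda=\ln\frac{s_*}\ell,\qquad \theta(t)=a\Big(\ln\frac{s_*}{\max(|t|,\ell)}\Big)_+,\qquad \eta(t)=\theta(t-X)-\theta(t-Y).
\]
For $L=a\Lambda$ the curve $u=t+i\eta(t)$ passes through $y$ and $x$. We deform all of ${\cal C}$ onto this curve, on which the multiplicity is then $\pm1$. Applying $1+w\le e^w$ to the Vandermonde factors and to the Jacobians gives $\rho_\mu(x)\le K(X,X)\langle e^\Phi\rangle$, with
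\[
\Phi=\sum_i\eta(t_i)^2+\frac12\sum_{i,j}\Big[\frac{\eta(t_i)-\eta(t_j)}{t_i-t_j}\Big]^2 .
\]
Here the average is over $|\psi|^2$, conditioned on $t_1=X$. The quotient with $i=j$ stands for $\eta'(t_i)$ and is omitted for $i=1$.

We first bound the number of particles in an interval of half-length $d$, with $1/k\le d\le k$. Let $e_0\ge e_1\ge\dots$ be the eigenvalues of the overlap matrix of the orbitals on this interval. By Eq.~(\ref{K}), $|\varphi|^2\le Cke^{Ckd}$ on the concentric disc of radius $4d$. If $\varphi$ vanishes to order $j$ at the centre, Schwarz's lemma lowers this bound by $16^{-j}$ on the interval. The min-max principle then gives $e_j\le e^{Ckd}16^{-j}$.

By Fischer's inequality the conditioned correlation functions of the other particles do not exceed the unconditioned ones, $\det[K(t_i,t_j)]$. The probability of finding at least $l$ of them in the interval is therefore at most
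\[
\sum_{j_1<\dots<j_l}e_{j_1}\cdots e_{j_l}\le Ce^{Clkd}\,4^{-l(l-1)} .
\]
This is at most $Ce^{-l^2}$ once $l$ exceeds a fixed multiple of $kd$. Thus, for a suitable absolute constant $C_0$, the total number ${\cal N}$ of particles in the interval obeys
\begin{equation}
\langle e^{\xi^2/2}\rangle\le C,\qquad \xi=({\cal N}-C_0kd)_+ .
\label{count}
\end{equation}
For $d>k$ this is trivially true, because ${\cal N}\le N\le kd$.

Next, $\Phi$ is at most twice the sum of the corresponding expressions for the two translates of $\theta$. Consider one of them, with its centre as origin. Let $d_j=2^j\ell$ for $j\ge0$, let $\varrho_jd_j$ be the number of particles with $|t|\le d_j$, and let $j_*=\lceil\Lambda/\ln2\rceil$. For two particles let $\alpha\le\beta$ be the values of $\max(|t|,\ell)$. Their difference quotient vanishes for $\alpha>s_*$, and otherwise its modulus is at most
\[
a\,\frac{\ln(\beta/\alpha)}{\beta-\alpha}\le Ca\,\alpha^{-1/4}\beta^{-3/4}.
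\]
The double sum is therefore at most $Ca^2\sum_{j\le j_*}\sum_{j'\ge j}2^{(j-j')/2}\varrho_j\varrho_{j'}$. Since $d_j\le2k\,2^{j-j_*}$, the single sum is at most
\[
Ca^2\sum_{j\le j_*}(j_*-j+1)^2d_j\varrho_j\le Ca^2\sum_{j\le j_*}k\varrho_j .
\]
We insert $\varrho_j\le C_0k+\xi_j/d_j$, with $\xi_j$ as in Eq.~(\ref{count}), and use $2\varrho\varrho'\le\varrho^2+\varrho'^2$. Adding the contributions of the two centres gives
\[
\Phi\le C_1a^2k^2(1+\Lambda)+C\frac{a^2}{\ell^2}\sum_{j\ge0}4^{-j}\big(\xi_{X,j}^2+\xi_{Y,j}^2\big),
\]
with $C_1$ an absolute constant.

We now take $\ell=C_2a$, with $C_2$ a sufficiently large absolute constant. By Jensen's inequality and Eq.~(\ref{count}), the exponential of the last term then has a bounded average. The same argument applies to $\rho_\mu(y)$, and we arrive at
\begin{equation}
|\rho(x,y)|\le Ck\,\gamma(X)\gamma(Y)\exp\big[C_1a^2k^2(1+\Lambda)\big]\qquad(L=a\Lambda).
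\label{B2}
\end{equation}

\section{Range and accuracy of the asymptotic series}

We deform the path in Eq.~(\ref{np}) so that it first runs from $0$ to $iT$ and then goes to the right. This is allowed by Eq.~(\ref{fixedN}). The vertical part contributes
\[
\sum_m\frac{c_m}{(2m-1)!}\int_0^Tt^{2m-1}e^{-pt}dt .
\]
Let $pT\ge1$ and let $J$ be the integer nearest to $pT/2$. For $m>J$ the integrand increases on $[0,T]$, so that the integral is at most $T^{2m}e^{-pT}$. For $m\le J$ we extend the integral to infinity, which adds at most
\[
T^{2m}e^{-pT}\int_1^\infty(ve^{1-v})^{pT}dv\le2T^{2m}e^{-pT}.
\]
Cauchy's estimate of $g_{2m-1}$ and summation of a geometric series give
\begin{equation}
\Big|\frac1\pi{\rm Re}\int_0^{iT}G\,e^{ipr}dr-S_J(p)\Big|\le A\,Te^{-pT}\max_{|r|=(1+\epsilon)T}|G(r)| .
\label{trunc}
\end{equation}

We now set $\kappa=p/\sqrt N$ and $T=2p/N$, so that $pT=2\kappa^2$ and $NT^2/4=\kappa^2$. By Eq.~(\ref{disc}) the right-hand side of Eq.~(\ref{trunc}) is at most $A\sqrt N\kappa\exp\{[(1+\epsilon)^3-2]\kappa^2\}$.

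For the rest of the path we choose
\[
\Lambda_1=\max(1,4C_1),\qquad a=\frac{T}{2\Lambda_1},\qquad \ell=C_2a,\qquad s_1=\ell e^{\Lambda_1}.
\]
Then $pa=\kappa^2/\Lambda_1$, and $s_1$ is a fixed multiple of $\kappa/k$. We fix $\kappa_0$ so that $k\ell\ge1$ and $\kappa^2\ge2\Lambda_1$ for $\kappa\ge\kappa_0$. There are two cases.

If $s_1>k$ we follow the line ${\rm Im}\,r=T$ to infinity. By Eq.~(\ref{B1}) its contribution is at most $Ak^3e^{-(1-\epsilon)\kappa^2}\le ANs_1e^{-(1-\epsilon)\kappa^2}$.

If $s_1\le k$ we follow this line only up to $s=s_1$, which gives the same bound. From there we continue along the curve $r=s+2ia\Lambda(s)$, which starts at $s_1+iT$ and has bounded slope. On this curve $\Lambda\ge\Lambda_1\ge1$, and our choice of $a$ gives $C_1a^2k^2(1+\Lambda)\le pa\Lambda$. Since $|e^{ipr}|=e^{-2pa\Lambda}$, Eq.~(\ref{B2}) yields
\[
|\rho\,e^{ipr}|\le Ck\,\gamma(X)\gamma(Y)\,e^{-\kappa^2\Lambda/\Lambda_1}
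\le Ck\,\gamma(X)\gamma(Y)\,e^{-\kappa^2}\Big(\frac{s_1}{\min(s,k)}\Big)^2 .
\]
The integral over $R$ and over $s_1\le s\le k$ is at most $CNs_1e^{-\kappa^2}$. The integral over $R$ and over $s>k$ is at most $Ck^3(s_1/k)^2e^{-\kappa^2}\le CNs_1e^{-\kappa^2}$.

In both cases $Ns_1\le C\sqrt N\kappa$, and the factor $\kappa$ can be absorbed by a further redefinition of $\epsilon$. We have thus proved Eq.~(\ref{main}).

The same estimates control truncation at a fixed order. Cauchy's estimate applied to Eq.~(\ref{disc}), with an optimized radius, gives
\begin{equation}
|c_m|\le A\sqrt N\,m!\,[(1+\epsilon)N]^m .
\end{equation}
We take $\epsilon=\frac12$ and remove from $S_J$ the terms beyond a fixed order $J_0$. These terms have $m\le\kappa^2+\frac12$, and their sum is of the order of the bound on the first one. It follows that
\begin{equation}
|n(p)-S_{J_0}(p)|\le C(J_0)\sqrt N\,(N/p^2)^{J_0+1}\qquad(p\ge\kappa_0\sqrt N),
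\end{equation}
with $C(J_0)$ independent of $N$ and $p$. The case $J_0=2$ should be compared with the known large-$N$ contact, $c_2\simeq128\sqrt2\,N^{5/2}/(45\pi^3)$ \cite{od}. It confirms, for the Tonks gas, the range of validity conjectured in Ref.~\cite{od}.

We finally test the exponent in Eq.~(\ref{main}) by letting $p\to\infty$ at fixed $N$. Equation (\ref{trunc}) applies equally to any sum of cluster terms and its own series. Suppose that the sum contains only terms with $M\le M_0$. By Eq.~(\ref{fixedN}) its remainder, including the horizontal part of the path, is then at most a polynomial in $T$ times
\begin{equation}
\exp\big[(1+\epsilon)^2\lambda_{M_0}T^2/4-pT\big].
\label{rem}
\end{equation}

For odd $N$ we apply this to $G-G_N$ with $T=2p/N$. Since $\lambda_{N-1}<N$, the remainder is $o(e^{-p^2/N})$ for small enough $\epsilon$. The term $G_N$ is even in $r$ and does not enter the series. Its contribution to $n(p)$ follows from Eq.~(\ref{cluster}), with $Q_N=2^{N-1}\sqrt{\pi N}/Z_N$. Because $N^2-1$ is a multiple of four, this contribution is asymptotic to
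\[
Q_N\int dv\,\Delta(v)^2\prod_j\Big(\frac14-v_j^2\Big)\Big(\frac p{2q_N}\Big)^{N^2-1}\frac{e^{-p^2/(4q_N)}}{\sqrt{4\pi q_N}} .
\]
The integral is dominated by the $\binom{2l}l$ vertices having $l=(N-1)/2$ variables at each end. Near such a vertex $q_N\simeq N/4-\sum_jy_j$, where $y_j$ is the distance of $v_j$ from its end. Each group of $l$ variables gives the Laguerre integral \cite{mehta}
\[
\int_{[0,\infty)^l}\Delta(y)^2\prod_jy_je^{-(2p/N)^2y_j}dy_j=\Big(\frac{2p}N\Big)^{-2l(l+1)}\prod_{j=1}^l(j!)^2 .
\]
The powers of $p$ cancel, since $4l(l+1)=N^2-1$. With $J$ as in Eq.~(\ref{main}) we find
\begin{equation}
n(p)-S_J(p)\sim\frac{2^{N-1}}{Z_N}\binom{2l}l\prod_{j=1}^l(j!)^4\;e^{-p^2/N}\qquad(N=2l+1).
\label{odd}
\end{equation}
For three particles the prefactor is $16/(3\pi^{3/2})$.

For even $N$ we apply Eq.~(\ref{rem}) to $G$ itself with $T=2p/\lambda_N$. Truncation at the integer nearest to $p^2/\lambda_N$ then leaves an error
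\begin{equation}
O\Big(\exp\Big[-(1-\epsilon)\frac{p^2}{N-1/N}\Big]\Big)
\label{even}
\end{equation}
for every $\epsilon>0$.

No truncation rule $J(p)$ achieves an error $O(e^{-\vartheta p^2})$ with $\vartheta>1/\lambda_N$ for even $N$. Indeed, by Eq.~(\ref{late}) all late coefficients are positive. Every fixed partial sum therefore has an algebraic error, and such a rule would have $J(p)\to\infty$. Equation (\ref{late}) also shows that distinct late partial sums differ by at least $\exp[-(1+o(1))p^2/\lambda_N]$, which is much larger than the supposed error. By the continuity of $n(p)$, the order $J(p)$ would then be locally constant, and hence constant, at large $p$. This is a contradiction.

Since $\lambda_N/N\to1$, we conclude that no choice of $J$ allows the factor $1-\epsilon$ in Eq.~(\ref{main}) to be replaced by a constant larger than unity.

\section{Concluding remarks}

We have shown that the $p^{-4}$ tail of the trapped Tonks gas is the first term of a divergent series, and that this series fixes the momentum distribution to Gaussian accuracy. In terms of the Fermi momentum $k$ the error decreases as $\exp[-2(1-\epsilon)p^2/k^2]$, uniformly in the number of particles. We have not optimized the constants $\kappa_0$ and $A_\epsilon$, and the proof is specific to the ground state at infinite repulsion in a harmonic trap.

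The terms through $p^{-14}$ involve only pairs of particles, but the limit of accuracy is set by the largest clusters and depends on the parity of $N$. For even $N$ the late coefficients are positive, and the best attainable exponent is that of the least term of the series. For odd $N$ the late coefficients are negative, and the error in Eq.~(\ref{odd}) is exponentially larger than the least term. It comes from the cluster of all $N$ particles, which contributes to none of the coefficients $c_m$.

\end{document}
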